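# When Is a Turing Instability Local? Growth Rates and Mode Counts in Heterogeneous Domains via Determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turing conditions are often applied point by point in heterogeneous media. Their justification has rested on formal WKBJ asymptotics for two species in one dimension. We prove local instability conditions in any dimension, on any bounded Lipschitz domain, and with cross-diffusion. For two species, the conditions are sufficient for every bounded measurable heterogeneity in the kinetics. For continuous heterogeneity they are also necessary, apart from the marginal case, and they determine the limiting growth rate and the region in which perturbations grow. We obtain the asymptotic number of unstable modes, which corrects the existing mode selection rule. The results extend to stationary instabilities of any number of species. In contrast, we prove that a local wave instability can leave the full system stable for all sufficiently small diffusion, and that a jump in the kinetics can destabilise a system which is locally stable everywhere.

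## I. Introduction

Turing's mechanism [1] explains how diffusion can destabilise a uniform chemical state. Developing tissues are seldom uniform, since they carry gradients, boundaries and the results of earlier patterning [2]. A common response is to freeze the coefficients at each point and apply the classical conditions there. This needs justification. The linearised operator is not self-adjoint, and the spectrum of such an operator can lie far from that of its frozen versions.

Krause, Klika, Woolley and Gaffney [3] derived local Turing conditions by a leading-order WKBJ construction. They treated two species on an interval, with smooth coefficients and simple turning points, and anticipated similar results for more species and dimensions. The construction was later extended to cross-diffusion [4] and to the Swift–Hohenberg equation [5], again formally and in one dimension. Kováč and Klika [6] gave approximation theorems for the associated ordinary differential systems, assuming diagonalisability, which fails at the turning points of [3]. For step heterogeneities, Kozák, Gaffney and Klika [7] conjectured local conditions and supported them numerically. Galerkin expansions apply more widely, but lead to infinite coupled systems [8]. Rigorous small-diffusion limits are known for cooperative systems [9], which exclude activator–inhibitor kinetics.

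Here we prove the local conditions, and identify their limits, without constructing individual modes. We count eigenvalues as the zeros of a determinant, so turning points and boundary layers never have to be resolved.

The tools have established origins. Recovering a thin spectrum from logarithmic potentials goes back to work on Toeplitz matrices, notably by Widom and Tilli [10]. Related eigenvalue asymptotics for smooth non-self-adjoint operators, and the use of finite-rank modifications and determinants, appear in [11]. We also use exponential weights in the manner of Combes and Thomas [12], and complex distortion [13]. The failure of locality for waves is an instance of convective instability [14], with a counterpart for scalar semiclassical operators in [15].

Section II states the criteria, and Section III derives them. Section IV revisits the Schnakenberg example of [3] and gives counterexamples, and Section V discusses what remains open. Two technical proofs are in the Supplementary Information (SI).

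## II. Local and Global Instability Conditions

We consider $N$ species in a bounded Lipschitz domain $\Omega\subset\mathbb R^n$. Perturbations of a steady state satisfy

$$
w_t=L_\epsilon w,\qquad L_\epsilon=\epsilon^2D_\epsilon(x)\Delta+\epsilon\sum_{j=1}^nM_{\epsilon,j}(x)\partial_j+J_\epsilon(x).\tag{1}
$$

The coefficients are real, bounded, measurable matrices. The operator acts in $L^2(\Omega;\mathbb C^N)$ on the domain of the Neumann Laplacian. Limits are taken along an arbitrary sequence $\epsilon\to0$. We use two levels of hypothesis.

* **(H1)** $D_\epsilon\to D$ and $M_{\epsilon,j}\to0$ uniformly. The matrix $D$ is continuous on $\bar\Omega$, and its eigenvalues have positive real parts. The $J_\epsilon$ are uniformly bounded and converge to $J$ in $L^1$.
* **(H2)** In addition to (H1), $J$ is continuous on $\bar\Omega$ and $J_\epsilon\to J$ uniformly.

Hypothesis (H2) covers the linearised systems of [3,4]. Hypothesis (H1) also admits jumps in the kinetics, and boundary or interior layers in $J_\epsilon$.

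Let $\Lambda_\epsilon$ be the largest real part of an eigenvalue of $L_\epsilon$. Let $\mathcal N_\epsilon(s)$ be the number of eigenvalues with real part greater than $s$. Eigenvalues are always counted with algebraic multiplicity.

The frozen problem at position $x$ and squared wavenumber $\mu\ge0$ has the matrix and maximal growth rate

$$
A(x,\mu)=J(x)-\mu D(x),\qquad \Lambda(x)=\max_{\mu\ge0}\,\max\operatorname{Re}\operatorname{spec}A(x,\mu).
$$

**Instability Criterion 1 (Two Species).** *Let $N=2$ and assume (H1). Suppose that $\operatorname{tr}J\le-\gamma<0$ and $\det J>0$ throughout $\bar\Omega$. For $s\ge0$ put*

$$
B_s=D^{-1}(J-sI),\qquad \mathcal T_s=\{x:\operatorname{tr}B_s>2\sqrt{\det B_s}\},
$$

*and let $0<\mu_s^-<\mu_s^+$ be the eigenvalues of $B_s$ on $\mathcal T_s$.*

*(a) With $v_n$ the volume of the unit ball,*

$$
\lim_{\epsilon\to0}(2\pi\epsilon)^n\mathcal N_\epsilon(s)=v_n\int_{\mathcal T_s}\left[(\mu_s^+)^{n/2}-(\mu_s^-)^{n/2}\right]dx.\tag{2}
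$$

*In particular, if $\mathcal T_0$ has positive measure, then (1) is unstable for every sufficiently small $\epsilon$.*

*(b) Assume (H2). If $\mathcal T_0\ne\emptyset$, then $\Lambda_\epsilon\to\max_x\Lambda(x)>0$. If $\operatorname{tr}B_0<2\sqrt{\det B_0}$ throughout $\bar\Omega$, then $\|e^{tL_\epsilon}\|\le Ce^{-ct}$ for small $\epsilon$, with $C,c>0$ independent of $\epsilon$.*

The set $\mathcal T_0$ is the local Turing region of [3]. Nothing is assumed about its shape or its boundary.

For general $N$, we record the frozen growth rates in a measure on $\mathbb C$:

$$
\nu(E)=\int_\Omega\int_{\mathbb R^n}\#\{\text{eigenvalues of }A(x,|\xi|^2)\text{ in }E\}\,d\xi\,dx.
$$

Write

$$
\Sigma=\operatorname{supp}\nu,\qquad \Lambda_*=\max\operatorname{Re}\Sigma,\qquad \Lambda_{\rm osc}=\sup\operatorname{Re}(\Sigma\setminus\mathbb R),
$$

with $\sup\emptyset=-\infty$. The real parts of the frozen eigenvalues tend uniformly to $-\infty$ as $\mu\to\infty$. Under (H2), continuity of eigenvalues therefore shows that $\Sigma$ is the union of all frozen spectra, that $\Lambda(x)$ is continuous, and that $\Lambda_*=\max_x\Lambda(x)$.

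**Instability Criterion 2 (Any Number of Species).**

*(a) Under (H1), $(2\pi\epsilon)^n\mathcal N_\epsilon(s)\to\nu((s,\infty))$ for every $s>\Lambda_{\rm osc}$.*

*(b) Under (H2), for every $s>\Lambda_*$ there is a $C$ such that $\|e^{tL_\epsilon}\|\le Ce^{st}$ for all $t\ge0$ and all small $\epsilon$.*

*(c) Under (H2), let $s\in\Sigma\cap\mathbb R$, and suppose that $s$ is not a multiple eigenvalue of any $A(x,\mu)$. Then each neighbourhood of $s$ contains at least $c\epsilon^{-n}$ eigenvalues of $L_\epsilon$, for some $c>0$ and all small $\epsilon$.*

Thus, under (H2), $\Lambda_\epsilon\to\Lambda_*$ whenever $\Lambda_*>\Lambda_{\rm osc}$. Part (c) detects a stationary instability even when faster oscillatory ones are present in the frozen problems.

Part (a) also constrains the nonlinear system $u_t=\epsilon^2D\Delta u+F(u,x)$. Let $F_u$ be continuous in $u$, measurable in $x$, and bounded for bounded $u$. Let $u^*(x)$ be a bounded zero of $F$ whose Jacobian gives $\Lambda_*>\max(0,\Lambda_{\rm osc})$. Any uniformly bounded steady states converging to $u^*$ in $L^1$ have linearisations satisfying (H1), and so are eventually unstable. Uniformly bounded, linearly stable steady states must therefore stay a fixed $L^1$ distance from the prepattern. No boundary condition on $u^*$ is needed.

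**Instability Criterion 3 (Localisation).** *Assume (H2).*

*(a) Fix $s\in\mathbb R$ and $r>0$, and put $Z_s=\{x:\Lambda(x)\ge s\}$. There is a $c>0$ such that, for small $\epsilon$, every eigenfunction $w$ whose eigenvalue has real part at least $s$ satisfies*

$$
\|w\|_{L^2(\{\operatorname{dist}(x,Z_s)\ge r\})}\le e^{-c/\epsilon}\|w\|.
$$

*(b) For every scalar $\chi\in C(\bar\Omega)$ that is not identically zero,*

$$
\lim_{t\to\infty}\lim_{\epsilon\to0}\frac1t\log\|\chi e^{tL_\epsilon}\|=\max_{x\in\operatorname{supp}\chi}\Lambda(x).
$$

In the setting of Criterion 1, $\mathcal T_0=\{\Lambda>0\}$. Part (b) then says that growth occurs throughout $\mathcal T_0$, at the locally predicted rate.

The restriction to real growth rates in Criterion 2 is essential.

**Instability Criterion 4 (Oscillatory Case).** *Let $L_\epsilon=\epsilon^2D(x)\Delta+J(x)$ satisfy (H2). Suppose that frozen eigenvalues with real part $\Lambda_*$ occur at only one point $(x_0,\mu_0)$, with $x_0\in\Omega$, and that they form a simple non-real pair. Let $D$ and $J$ be real-analytic near $x_0$, and let $\omega(x,\mu)$ be the imaginary part of the upper eigenvalue branch. If*

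$$
(\nabla_x\omega,\ \mu\,\partial_\mu\omega)\ne0\quad\text{at }(x_0,\mu_0),
$$

*then $\limsup_{\epsilon\to0}\Lambda_\epsilon<\Lambda_*$.*

A nonzero group velocity or frequency gradient thus lowers the growth rate by an amount that does not vanish with $\epsilon$. The proof is in SI Section S2.

## III. Deriving the Conditions

### A. Freezing the Coefficients

Put $H=-\epsilon^2\Delta$, with Neumann conditions, and $K=(1+H)^{-1}$. The operator $K$ is compact and satisfies

$$
\|Kv\|^2+\|\epsilon\nabla Kv\|^2\le\|v\|^2.\tag{3}
$$

We write $P\approx P'$ when $\|P-P'\|\to0$ as $\epsilon\to0$. For a matrix function $a(x,\mu)$, set

$$
\langle a\rangle=\int_\Omega\int_{\mathbb R^n}\operatorname{tr}a(x,|\xi|^2)\,d\xi\,dx.
$$

We need two classical facts about the scalar Neumann eigenpairs $(E_j,\phi_j)$. As $E\to\infty$, the function $E^{-n/2}\sum_{E_j\le E}|\phi_j(x)|^2$ tends to $(2\pi)^{-n}v_n$ at each interior point [16]. On a Lipschitz domain, its integral tends to $(2\pi)^{-n}v_n|\Omega|$ [17]. By Scheffé's lemma, the convergence holds in $L^1(\Omega)$.

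For $f\in C_c([0,\infty))$, it follows that $f(H)$ has rank $O(\epsilon^{-n})$. Approximating $f$ uniformly by step functions gives

$$
(2\pi\epsilon)^n\operatorname{tr}\big(g_\epsilon f(H)\big)\to\langle gf\rangle\tag{4}
$$

whenever the matrices $g_\epsilon(x)$ are uniformly bounded and tend to $g$ in $L^1$.

A *symbol* is a continuous matrix function on the compact space $\bar\Omega\times[0,\infty]$. The following elementary form of the semiclassical calculus is proved in SI Section S1.

**Proposition 1.** *Each symbol $a$ determines a bounded family of operators $\operatorname{Op}(a)$, linearly up to $\approx$, such that $\operatorname{Op}(g(x)f(\mu))\approx gf(H)$ and*

$$
\operatorname{Op}(a)\operatorname{Op}(b)\approx\operatorname{Op}(ab),\qquad \operatorname{Op}(a)^*\approx\operatorname{Op}(a^*),\qquad \|\operatorname{Op}(a)\|\to\|a\|_\infty.
$$

*Moreover, $(2\pi\epsilon)^n\operatorname{tr}(\operatorname{Op}(a)f(H))\to\langle af\rangle$ for $f\in C_c([0,\infty))$.*

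This yields a local estimate. Let $\chi\in C(\bar\Omega)$ be scalar, let $\tau$ be continuous and invertible on $\operatorname{supp}\chi\times[0,\infty]$, and suppose that $\chi P\approx\operatorname{Op}(\chi\tau)$. Extend $\tau^{-1}$ to a symbol $a$. Then $\operatorname{Op}(a)\chi P\approx\chi$, so

$$
\|\chi v\|\le C\|Pv\|+o(1)\|v\|,\tag{5}
$$

where $C$ depends only on $\chi$ and $\tau$.

**Proposition 2.**

*(i) Assume (H2). Let $h\in C_c([0,\infty))$, possibly zero, and let $z_\epsilon\to z$. If $z-A(x,\mu)+h(\mu)$ is invertible for all $(x,\mu)$, then $z_\epsilon-L_\epsilon+h(H)$ is invertible for small $\epsilon$, and*

$$
(z_\epsilon-L_\epsilon+h(H))^{-1}\approx\operatorname{Op}\big((z-A+h)^{-1}\big).
$$

*The inverses are uniformly bounded on compact sets of such $z$.*

*(ii) Assume (H1). There are $\vartheta,R_0,C>0$ such that, for small $\epsilon$, $\|(z-L_\epsilon)^{-1}\|\le C/|z|$ on*

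$$
\mathcal S=\{|z|\ge R_0,\ |\arg z|\le\pi/2+\vartheta\}.
$$

**Proof.** (i) Consider the bounded operator

$$
T=(z_\epsilon-L_\epsilon+h(H))K=D_\epsilon+(z_\epsilon-J_\epsilon-D_\epsilon+h(H))K-\sum_jM_{\epsilon,j}\,\epsilon\partial_jK.\tag{6}
$$

By (3), $T\approx\operatorname{Op}(\tau)$ with $\tau=(z-A+h)/(1+\mu)$. This symbol equals $D(x)$ at $\mu=\infty$, so it is invertible everywhere. Hence $\operatorname{Op}(\tau^{-1})$ is a two-sided approximate inverse of $T$. For small $\epsilon$, $T$ is invertible and $T^{-1}\approx\operatorname{Op}(\tau^{-1})$. The required inverse is $KT^{-1}$. Uniformity on compact sets follows by extracting convergent subsequences of $z_\epsilon$.

(ii) Choose $\vartheta$ so that all eigenvalues of all $D(x)$ have $|\arg|<\pi/2-\vartheta$. If the assertion fails, there are sequences $\epsilon\to0$ and $|z|\to\infty$, with $z/|z|\to\zeta$ in the sector, along which $|z|(z-L_\epsilon)^{-1}$ is undefined or unbounded.

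The operator $L_\epsilon/|z|$ has the form (1) with small parameter $\epsilon|z|^{-1/2}$. It satisfies (H2) with limiting Jacobian zero. Since $\zeta+\mu D(x)$ is always invertible, this contradicts (i). ∎

In particular, $L_\epsilon$ has compact resolvent. Its eigenvalues in any right half-plane lie in a bounded set independent of small $\epsilon$.

**Proof of Criterion 2(b).** Enlarge $R_0$ so that $\mathcal S$ avoids $\Sigma$. For $s>\Lambda_*$, Proposition 2 bounds the resolvent by $C/(1+|z|)$ on $\{\operatorname{Re}z\ge s\}\cup\mathcal S$. With $\Gamma$ the boundary of this set, oriented upwards,

$$
e^{tL_\epsilon}=\frac1{2\pi i}\int_\Gamma e^{tz}(z-L_\epsilon)^{-1}\,dz.\tag{7}
$$

This gives the estimate for $t\ge1$. For $t\le1$ it is the usual bound for a sectorial operator, with uniform constants. ∎

### B. Counting the Unstable Modes

We now assume only (H1). Fix $R>0$ and let $G=\{\operatorname{Re}z>-R\}$. We first remove all spectrum from $G$ by a damping term of finite rank.

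By homogeneity and compactness,

$$
\|(\zeta+\mu D(x))^{-1}\|\le\frac{C_0}{|\zeta|+\mu}\qquad(\operatorname{Re}\zeta\ge0,\ \mu\ge0,\ |\zeta|+\mu>0).
$$

Set $m_0=\sup_\epsilon\|J_\epsilon\|_\infty$, $\rho=4C_0(R+m_0)$ and $h(\mu)=\max(\rho-\mu,0)$. For $z\in\bar G$, the matrix $(z+R+h+\mu D)^{-1}$ has norm at most $C_0/\rho$.

Apply Proposition 2 with $J_\epsilon$ replaced by $-RI$. For small $\epsilon$, the corresponding operator inverse has norm at most $2C_0/\rho$ on $\bar G$. Restoring $J_\epsilon$ is a perturbation of norm at most $R+m_0$, so a Neumann series shows that

$$
S_\epsilon(z)=(z-L_\epsilon+h(H))^{-1}
$$

exists on $\bar G$ with norm at most $4C_0/\rho$. By Proposition 2(ii), it is also uniformly $O(1/|z|)$. The same bounds hold for $(z-A+h)^{-1}$.

Define $Q_\epsilon=S_\epsilon h(H)$ and $Q_0=(z-A+h)^{-1}h$, and put

$$
U_\epsilon(z)=(2\pi\epsilon)^n\log|\det(I-Q_\epsilon)|,\qquad U_0(z)=\iint\log|\det(I-Q_0)|\,d\xi\,dx.
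$$

We have $I-Q_\epsilon=S_\epsilon(z-L_\epsilon)$. By the Weinstein–Aronszajn formula [18, Ch. IV, §6], the zeros of its determinant in $G$ are the eigenvalues of $L_\epsilon$, with their algebraic multiplicities.

Let $\nu_\epsilon$ be $(2\pi\epsilon)^n$ times the eigenvalue counting measure. Then $U_\epsilon$ and $U_0$ are subharmonic, and

$$
\Delta_zU_\epsilon=2\pi\nu_\epsilon,\qquad \Delta_zU_0=2\pi\nu\qquad\text{in }G.\tag{8}
$$

The second identity holds because $\det(I-Q_0)=\det(z-A)/\det(z-A+h)$, whose denominator has no zeros in $G$. The $U_\epsilon$ are uniformly bounded above, since $Q_\epsilon$ has bounded norm and rank $O(\epsilon^{-n})$.

**Proposition 3.** *For every $z\in G$, $\limsup U_\epsilon(z)\le U_0(z)$. If $|z|$ is large, then $U_\epsilon(z)\to U_0(z)$.*

**Proof.** We first show that, for every nonempty product $W(Q)$ of factors $Q$ and $Q^*$,

$$
(2\pi\epsilon)^n\operatorname{tr}W(Q_\epsilon)\to\langle W(Q_0)\rangle.\tag{9}
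$$

Choose a real $f\in C_c([0,\infty))$ equal to $1$ on $[0,\rho]$. Under (H2), Propositions 1 and 2 give $W(Q_\epsilon)\approx\operatorname{Op}(W(Q_0))f(H)$. Both sides have rank $O(\epsilon^{-n})$, so their traces differ by $o(\epsilon^{-n})$. This proves (9) under (H2).

In general, choose a continuous $J'$ with $\|J'\|_\infty\le m_0$ and $\|J-J'\|_{L^2}\le\eta$. Let primes denote the objects obtained by replacing $J_\epsilon$ and $J$ with $J'$. The resolvent identity gives

$$
Q_\epsilon-Q'_\epsilon=S_\epsilon(J_\epsilon-J')Q'_\epsilon.
$$

Also $Q'_\epsilon\approx f(H)Q'_\epsilon$, with an error of rank $O(\epsilon^{-n})$. In Hilbert–Schmidt norm, therefore,

$$
\limsup\epsilon^{n/2}\|Q_\epsilon-Q'_\epsilon\|_{\rm HS}\le C\limsup\epsilon^{n/2}\|(J_\epsilon-J')f(H)\|_{\rm HS}\le C\eta.
$$

The last step is (4) with $g_\epsilon=(J_\epsilon-J')^*(J_\epsilon-J')$, and the constants do not depend on $\eta$.

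By the rank bound, the trace norm of $Q_\epsilon-Q'_\epsilon$ is at most $(C\eta+o(1))\epsilon^{-n}$. Replacing the factors of $W$ one at a time thus changes the left side of (9) by $O(\eta)+o(1)$. The matrix resolvent identity shows that the right side changes by $O(\eta)$. Letting $\eta\to0$ proves (9).

Now put $Y_\epsilon=(I-Q_\epsilon)^*(I-Q_\epsilon)-I$, and define $Y_0$ likewise. For $0<\delta<1$, let $\ell_\delta(y)=\log\max(1+y,\delta)$. The $Y_\epsilon$ are self-adjoint and uniformly bounded, with rank $O(\epsilon^{-n})$. Approximating $\ell_\delta$ uniformly by polynomials vanishing at zero, we obtain from (9)

$$
2U_\epsilon(z)\le(2\pi\epsilon)^n\operatorname{tr}\ell_\delta(Y_\epsilon)\to\langle\ell_\delta(Y_0)\rangle.
$$

As $\delta\downarrow0$, the right side decreases to $2U_0(z)$. This proves the first assertion.

For large $|z|$, both $Q_\epsilon$ and $Q_0$ have norm at most $1/2$. We may then apply (9) term by term in

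$$
\log|\det(I-Q)|=-\operatorname{Re}\sum_{k\ge1}\frac{\operatorname{tr}Q^k}{k},
$$

since the normalised $k$th term is bounded by $C2^{-k}$. ∎

**Proposition 4.** *The measures $\nu_\epsilon$ converge to $\nu$, tested against continuous functions of compact support, on the half-plane $\{\operatorname{Re}z>\Lambda_{\rm osc}\}$. Under (H2), they also converge on every open set $O$ with $O\cap\Sigma\subset\mathbb R$.*

**Proof.** We use the following compactness theorem [19, Thm. 4.1.9]. If subharmonic functions on a connected open set are locally uniformly bounded above, then either they tend locally uniformly to $-\infty$, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function.

Proposition 3 excludes the first alternative. Every subsequence of $U_\epsilon$ thus has a further subsequence converging, in $L^1_{\rm loc}(G)$ and almost everywhere, to a subharmonic $U$. By (8), and since $R$ is arbitrary, it suffices to prove $\Delta_zU=\Delta_zU_0$ on the part of each stated set lying in $G$.

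Consider $V=\{z\in G:\operatorname{Re}z>\Lambda_{\rm osc}\}\setminus\Sigma$. This is a half-plane with a closed subset of $(-\infty,\Lambda_*]$ removed, so it is connected. On $V$ the function $U_0$ is harmonic, and hence $U-U_0$ is subharmonic.

By Proposition 3, $U-U_0\le0$ almost everywhere, and so everywhere on $V$ by the sub-mean inequality. It also vanishes at almost every point of large modulus. The maximum principle gives $U=U_0$ on $V$. The removed set has zero area, so $U=U_0$ as distributions on the whole half-plane.

Now assume (H2). On compact subsets of $G\setminus\Sigma$, differentiating the determinant and using Propositions 1 and 2 gives, boundedly,

$$
2\partial_zU_\epsilon=(2\pi\epsilon)^n\operatorname{tr}\big[(z-L_\epsilon)^{-1}S_\epsilon h(H)\big]\to\big\langle(z-A)^{-1}Q_0\big\rangle=2\partial_zU_0.
$$

Thus $\nabla U=\nabla U_0$ off $\Sigma$, and so almost everywhere on $O\cap G$. Distributional gradients of subharmonic functions are locally integrable. The two gradients therefore agree as distributions on $O\cap G$, and so do their divergences. ∎

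**Proof of Criterion 2(a) and (c).** For fixed $x$ and $s$, $\det(A(x,\mu)-s)$ is a nonzero polynomial in $\mu$. Hence $\nu(\{s\})=0$. For $s>\Lambda_{\rm osc}$, the line $\operatorname{Re}z=s$ therefore has zero $\nu$-measure. The eigenvalues to its right stay in a bounded set, so Proposition 4 gives (a).

For (c), suppose that non-real eigenvalues $z_j$ of $A(x_j,\mu_j)$ tend to $s$. A subsequence of $(x_j,\mu_j)$ converges. Since $\bar z_j$ is also an eigenvalue, $s$ is a multiple eigenvalue of the limiting matrix, contrary to hypothesis. So $\Sigma$ is real near $s$, and Proposition 4 applies there. Every neighbourhood of $s$ has positive $\nu$-measure, which gives (c). ∎

**Proof of Criterion 1.** We have $\operatorname{tr}D>0$ and $\det D>0$. Thus $\operatorname{tr}A\le-\gamma$, and $\Lambda_{\rm osc}\le-\gamma/2$.

For $s\ge0$ the matrix $A-s$ has negative trace. It has one eigenvalue with positive real part when its determinant is negative, and none otherwise. Moreover,

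$$
\det(A-s)=\det D\,\big(\mu^2-\mu\operatorname{tr}B_s+\det B_s\big),\qquad\det B_s>0.
$$

For $\mu\ge0$, this is negative exactly when $x\in\mathcal T_s$ and $\mu_s^-<\mu<\mu_s^+$. Criterion 2(a) now gives (2).

Assume (H2). If $\mathcal T_0\ne\emptyset$, then $\Lambda_*>0>\Lambda_{\rm osc}$, and Criterion 2(a,b) gives $\Lambda_\epsilon\to\Lambda_*$. If $\operatorname{tr}B_0<2\sqrt{\det B_0}$ everywhere, then $\det A>0$ everywhere. Hence $\Lambda_*<0$, and Criterion 2(b) gives the decay. ∎

### C. Location of the Unstable Modes

**Proof of Criterion 3.** (a) If $Z_s$ is empty, Criterion 2(b) excludes such eigenvalues. Otherwise, take any sequence of eigenpairs $(\lambda_\epsilon,w)$ with $\|w\|=1$ and $\operatorname{Re}\lambda_\epsilon\ge s$. It suffices to prove a bound $Ce^{-c/\epsilon}$ along a subsequence, so we may assume $\lambda_\epsilon\to\lambda$.

Put $v=(1+H)w$. The eigenvalue equation and $\|\epsilon\nabla w\|^2\le\|Hw\|\|w\|$ give $\|v\|\le C$. Also $Tv=0$, where $T$ is (6) with $h=0$ and $z_\epsilon=\lambda_\epsilon$.

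Choose a Lipschitz function $0\le\varphi\le1$ that vanishes within distance $r/2$ of $Z_s$ and equals $1$ at distances at least $r$. Let $E=e^{c\varphi/\epsilon}$. For $g\in L^2$, the function $y=EKE^{-1}g$ satisfies

$$
\big((\epsilon\nabla-c\nabla\varphi)y,(\epsilon\nabla+c\nabla\varphi)\psi\big)+(y,\psi)=(g,\psi)
$$

for all $\psi\in W^{1,2}(\Omega)$. In the norm $(\|y\|^2+\|\epsilon\nabla y\|^2)^{1/2}$, this form differs from that of $1+H$ by $O(c)$. For small $c$, it follows that $y-Kg=O(c)\|g\|$ in that norm, uniformly in $\epsilon$. Consequently

$$
\|EKE^{-1}-K\|+\|E\epsilon\nabla KE^{-1}-\epsilon\nabla K\|\le Cc.
$$

By (6), $\|ETE^{-1}-T\|\le Cc$, and so $\|TEv\|\le Cc\|Ev\|$.

Take a continuous $0\le\chi\le1$, supported away from $Z_s$ and equal to $1$ at distances at least $r/2$. The symbol of $T$ is invertible over its support. Since $(1-\chi)E=1-\chi$, estimate (5) yields

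$$
\|Ev\|\le\|\chi Ev\|+\|v\|\le(Cc+o(1))\|Ev\|+\|v\|.
$$

For a small fixed $c$, we conclude that $\|Ev\|\le C$. Then $\|Ew\|=\|EKE^{-1}Ev\|\le C$, as required.

(b) Fix $t>0$. In (7), the tails of the integral are uniformly small. On bounded parts of $\Gamma$, the integrand is uniformly Lipschitz by the resolvent identity. Applying Proposition 2 to Riemann sums gives $e^{tL_\epsilon}\approx\operatorname{Op}(e^{tA})$. Hence

$$
\|\chi e^{tL_\epsilon}\|\to\sup_{x,\mu}|\chi(x)|\,\|e^{tA(x,\mu)}\|.
$$

This limit is at least $|\chi(x)|e^{t\Lambda(x)}$ for each $x$. By the matrix version of (7), it is at most $C_se^{st}$ for each $s>\max_{\operatorname{supp}\chi}\Lambda$. Continuity of $\Lambda$ completes the proof. ∎

## IV. Illustrative Examples

### A. The Schnakenberg Model

On an interval, (2) becomes

$$
\pi\epsilon\,\mathcal N_\epsilon(s)\to\int_{\mathcal T_s}\left(\sqrt{\mu_s^+}-\sqrt{\mu_s^-}\right)dx=\int_{\mathcal T_s}\left(\operatorname{tr}B_s-2\sqrt{\det B_s}\right)^{1/2}dx.\tag{10}
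$$

The main example of [3] has $\Omega=(0,1)$, $D=\operatorname{diag}(1,1/40)$ and

$$
J=\begin{pmatrix}-1&-2\beta\\1&2\beta-1\end{pmatrix},\qquad\beta=\frac35+\frac{1-\cos\pi x}{25}.
$$

Here $\det B_0=40$ and $\operatorname{tr}B_0=13.4-6.4\cos^2(\pi x/2)$, so $\mathcal T_0\approx(0.7774,1]$. Put $q=13.4-4\sqrt{10}$ and substitute $y=\cos(\pi x/2)$. At $s=0$ the integral in (10) is

$$
\mathcal I=\frac2\pi\int_0^{\sqrt{q/6.4}}\sqrt{\frac{q-6.4y^2}{1-y^2}}\,dy.
$$

Bounding the denominator by its endpoint values gives

$$
0.148<\frac{q}{2\sqrt{6.4}}\le\mathcal I\le\frac{q}{2\sqrt{6.4-q}}<0.158.
$$

At $\epsilon=0.01$, the leading term $\mathcal I/(\pi\epsilon)$ is about $5$, whereas [3] lists $19+15=34$ unstable WKBJ modes.

The discrepancy persists as $\epsilon\to0$. The rule of [3] quantises the two branches separately, which in this example replaces the difference in (10) by a sum. That integral is at least $|\mathcal T_0|(8\sqrt{10})^{1/2}>1.11$, more than seven times the true constant. The reason is that the two branches join at a turning point and bound a single unstable region in position and wavenumber. The number of modes is set by the area between them.

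### B. A Wave Instability That Is Only Local

Let $0\in\Omega$, and take $D=\operatorname{diag}(1,1,3)$ and

$$
J(x)=\begin{pmatrix}0&1&0\\-3&0&1\\2&2&-1\end{pmatrix}+\frac1{10}D+(\delta-|x|^2)I.
$$

First set $\delta=0$ and $x=0$, and write $m=\mu-1/10\ge-1/10$. The characteristic polynomial of $A$ is $\lambda^3+a_1\lambda^2+a_2\lambda+a_3$, where

$$
a_1=1+5m,\qquad a_2=1+2m+7m^2,\qquad a_3=1+7m+m^2+3m^3.
$$

On this range $a_1,a_3>0$, and $a_1a_2-a_3=16m^2(1+2m)$. By the Routh–Hurwitz test, $A$ is stable for $m\ne0$. At $m=0$ its eigenvalues are $-1$ and $\pm i$, and

$$
\frac{d\lambda}{dm}\Big|_{\lambda=i}=-\frac{5\lambda^2+2\lambda+7}{3\lambda^2+2\lambda+1}\Big|_{\lambda=i}=i.
$$

Criterion 4 therefore gives an $\eta>0$ such that $\Lambda_\epsilon\le-\eta$ for all small $\epsilon$.

The parameter $\delta$ shifts every spectrum by $\delta$. For small fixed $\delta>0$, the kinetics are stable everywhere, and the frozen problem has a diffusion-driven wave instability throughout $|x|<\sqrt\delta$. Nevertheless, (1) is linearly stable for all small $\epsilon$.

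The example also shows that simplicity cannot be dropped from Criterion 2(c). Let $\mathsf R$ be the planar rotation by $\pi/2$, and use the six-species matrices $D\otimes I_2$ and $J\otimes I_2+I_3\otimes\mathsf R$. All spectra are shifted by $\pm i$. The system remains stable, although $\delta>0$ is now a real, double, frozen eigenvalue.

Criterion 4 likewise applies to $D=I_2$ and $J=(\delta-|x|^2)I_2+(1+x_1)\mathsf R$, with $\mu_0=0$. Arbitrarily weak diffusion can thus stabilise kinetics that are unstable in part of the domain, a possibility raised in [3].

### C. An Instability Created by a Jump

Criterion 1(a) proves the sufficiency of the local conditions conjectured for steps in [7]. Necessity fails when general jumps are allowed. Take $\Omega=(-1,1)$, $D=I$ and

$$
J=\begin{pmatrix}-1&8\\0&-1\end{pmatrix}\quad(x<0),\qquad J=\begin{pmatrix}-1&0\\8&-1\end{pmatrix}\quad(x>0).
$$

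Every frozen eigenvalue is $-1-\mu$. For $x<0$, put $y=(x+1)/\epsilon$ and $\lambda=\kappa^2-1$. The functions

$$
w_1=c\cosh\kappa y-\frac4\kappa y\sinh\kappa y,\qquad w_2=\cosh\kappa y
$$

solve the eigenvalue equation and the Neumann condition at $x=-1$. Extend them by $(w_1,w_2)(x)=(w_2,w_1)(-x)$.

Matching at zero requires $w_1=w_2$ and $w_1'=-w_2'$ there. Eliminating $c$ gives

$$
\kappa^2=2\left(1+\frac{2\kappa/\epsilon}{\sinh(2\kappa/\epsilon)}\right).
$$

The intermediate value theorem gives a root with $2<\kappa^2<4$. There is therefore an eigenvalue in $(1,3)$ for every $\epsilon$.

## V. Discussion

Local Turing conditions hold well beyond the setting in which they were first derived. They succeed because the unstable frozen growth rates are real. These rates occupy a set of zero area that does not separate the complex plane, so the determinant of the full problem must follow its frozen counterpart. For two species this property follows from kinetic stability. For three or more it can fail, and the local prediction can fail with it.

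Our results are linear and of leading order. They leave the marginal case $\Lambda_*=0$ undecided and give no rate of convergence. As in [3,4], the existence of a steady state near the prepattern is not established here. Nonlinear patterns need not remain in $\mathcal T_0$, as the subcritical examples of [5] indicate.

Finally, the stability in Section IV.B concerns long times at fixed $\epsilon$. By Criterion 3(b), the transient amplification in that example is unbounded as $\epsilon\to0$. Whether noise or nonlinearity turns these transients into sustained patterns is a natural next question.

## Supplementary Information

### S1. Proof of Proposition 1

Let $g$ be a real Lipschitz function. For $u=Kv$ and $u'=Kv'$, the weak formulation of $1+H$ gives

$$
\big((gK-Kg)v,v'\big)=\epsilon^2\int_\Omega\nabla g\cdot\big(u\nabla\overline{u'}-\overline{u'}\nabla u\big)\,dx.
$$

By (3), $\|[g,K]\|\le2\epsilon\|\nabla g\|_\infty$. Lipschitz functions are dense in $C(\bar\Omega)$, and polynomials in $(1+\mu)^{-1}$ are dense in $C([0,\infty])$. Hence $gf(H)\approx f(H)g$ for every continuous matrix $g$ and every scalar $f\in C([0,\infty])$.

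For a finite sum $b=\sum_jg_j(x)f_j(\mu)$, set $\operatorname{Op}(b)=\sum_jg_jf_j(H)$. The product and adjoint rules follow from this approximate commutation. The trace rule follows from (4).

To bound the norm, fix $\eta>0$. Choose finitely many real continuous $\chi_i$ with $\sum_i\chi_i^2=1$, and points $x_i$, such that $\|g_j(x)-g_j(x_i)\|\le\eta$ on $\operatorname{supp}\chi_i$. Then

$$
\chi_i\operatorname{Op}(b)v=b(x_i,H)\chi_iv+\sum_j\big(g_j-g_j(x_i)\big)\chi_if_j(H)v+o(1)\|v\|.
$$

The spectral theorem gives $\|b(x_i,H)\|\le\|b\|_\infty$. Taking the $\ell^2$ norm over $i$,

$$
\|\operatorname{Op}(b)\|\le\|b\|_\infty+\eta\sum_j\|f_j\|_\infty+o(1).
$$

Thus $\limsup\|\operatorname{Op}(b)\|\le\|b\|_\infty$. In particular, up to $\approx$, the operator does not depend on how $b$ is written.

By the Stone–Weierstrass theorem, any symbol $a$ is a uniform limit of such sums $b_k$. Put $\operatorname{Op}(a)=\operatorname{Op}(b_{k(\epsilon)})$, where $k(\epsilon)\to\infty$ slowly enough that

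$$
\|\operatorname{Op}(b_j)-\operatorname{Op}(b_l)\|\le\|b_j-b_l\|_\infty+1/k(\epsilon)\qquad(j,l\le k(\epsilon)).
$$

Then $\limsup\|\operatorname{Op}(a)-\operatorname{Op}(b_j)\|\le\|a-b_j\|_\infty$ for each $j$. The algebraic rules and the upper norm bound pass to the limit. So does the trace rule, because $f(H)$ has trace norm $O(\epsilon^{-n})$.

Finally, let $P=\operatorname{Op}(a)$ and $0\le f\in C_c([0,\infty))$, with $f\not\equiv0$. The inequality $\operatorname{tr}((P^*P)^kf(H))\le\|P\|^{2k}\operatorname{tr}f(H)$ gives

$$
\liminf\|P\|^{2k}\ge\frac{\langle(a^*a)^kf\rangle}{\langle fI\rangle}.
$$

Take $2k$th roots and let $k\to\infty$. Since $f$ is arbitrary, $\liminf\|P\|\ge\|a\|_\infty$. ∎

### S2. Proof of Criterion 4

Take $x_0=0$. Let $\lambda(x,\mu)$ be the upper eigenvalue branch, which extends holomorphically near $(0,\mu_0)$, and put $\lambda_0=\lambda(0,\mu_0)$.

Suppose that the conclusion fails. By Proposition 2, eigenvalues of $L_\epsilon$ in a right half-plane are bounded and accumulate only in $\Sigma$. The spectrum is symmetric under conjugation, so along a subsequence there are eigenvalues $z_\epsilon\to\lambda_0$.

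**Distorting the coordinates.** By hypothesis, we can choose $a\in\mathbb R^n$ and $b\in\mathbb R$ with

$$
a\cdot\nabla_x\omega-2b\mu_0\,\partial_\mu\omega=2\quad\text{at }(0,\mu_0).\tag{S.1}
$$

Let $X$ be a smooth real vector field equal to $a+bx$ near zero. Take its support to be compact in an interior ball on which $D$ and $J$ are analytic.

For small real $\theta$, the map $x\mapsto x+\theta X(x)$ is a diffeomorphism of $\Omega$ that is the identity near the boundary. By interior regularity, composition with this map preserves the domain of $H$. It conjugates $L_\epsilon$ to an operator $L_{\epsilon,\theta}$.

By the chain rule,

$$
L_{\epsilon,\theta}-L_\epsilon=\sum_{|\alpha|\le2}c_\alpha(x,\theta,\epsilon)(\epsilon\partial)^\alpha.
$$

The $c_\alpha$ are supported in $\operatorname{supp}X$. They extend holomorphically to a disc $|\theta|<\theta_0$ independent of $\epsilon$, and are uniformly $O(|\theta|)$. The interior elliptic estimate bounds $(\epsilon\partial)^\alpha K$ on $\operatorname{supp}X$, uniformly in $\epsilon$. Therefore $T_\theta=(z_\epsilon-L_{\epsilon,\theta})K$ is a holomorphic family of bounded operators with

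$$
\|T_\theta-T_0\|\le C_1|\theta|.\tag{S.2}
$$

By (6), $T_0$ is $D$ plus a compact operator. After reducing $\theta_0$, every $T_\theta$ is thus the sum of the invertible operator $D+T_\theta-T_0$ and a compact one. By the analytic Fredholm theorem [18, Ch. VII, §1], such a family is either nowhere invertible or invertible off a discrete set.

For every real $\theta$ in the disc, $T_\theta$ has a nontrivial kernel. Hence it has one for every complex $\theta$ in the disc. For small fixed $t>0$, choose $v_\epsilon$ with

$$
T_{it}v_\epsilon=0,\qquad\|v_\epsilon\|=1.
$$

**Near the maximum.** On a small ball $|x|\le r$, the distorted operator is

$$
\epsilon^2(1+\theta b)^{-2}D(x+\theta X)\Delta+J(x+\theta X).
$$

Its frozen matrix is $A_\theta(x,\mu)=A(x+\theta X,\mu(1+\theta b)^{-2})$.

Take $r$ small and then $t$ small. For $|x|\le r$ and $|\mu-\mu_0|\le r$, with $\mu\ge0$, the matrix $A_{it}$ has just one eigenvalue near $\lambda_0$. By (S.1), its real part is

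$$
\operatorname{Re}\lambda(x,\mu)-t\big[(a+bx)\cdot\nabla_x\omega-2b\mu\,\partial_\mu\omega\big]+O(t^2)\le\Lambda_*-t.
$$

It is therefore different from $\lambda_0$.

On the compact set where $|x|\le r$ and $|\mu-\mu_0|\ge r$, including $\mu=\infty$, the symbol $(\lambda_0-A)/(1+\mu)$ is invertible. It remains so after a small distortion. Thus $(\lambda_0-A_{it})/(1+\mu)$ is invertible over the whole ball for all sufficiently small $t>0$.

Let $\chi$ be a continuous cutoff supported in this ball and equal to $1$ near zero. Applying (5) to $T_{it}$, with $t$ fixed, gives $\|\chi v_\epsilon\|\to0$.

**Away from the maximum.** The symbol of $T_0$ is invertible over $\operatorname{supp}(1-\chi)$. By (5) and (S.2),

$$
\|(1-\chi)v_\epsilon\|\le C_2\|T_0v_\epsilon\|+o(1)\le C_1C_2t+o(1),
$$

where $C_1$ and $C_2$ do not depend on $t$. Adding the two estimates gives $1\le C_1C_2t+o(1)$. Choosing $t<1/(C_1C_2)$ yields a contradiction. ∎
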